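# Local BRST cohomology of generalized Chapline–Manton models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the local BRST cohomology $\mathrm H(s|d)$, with antifields and at all ghost numbers, for Yang–Mills fields and matter coupled to an arbitrary tower of exterior form gauge fields with Chern–Simons couplings. The gauge group is any semisimple group, and gravity with Lorentz Chern–Simons couplings is allowed. The cohomology splits into a part built on invariant currents, a part built on invariant Lagrangians, and the cohomology of a complex of finite type built on the Bianchi identities and their duals. In flat space this gives a necessary and sufficient condition for removing the antifields from all counterterms and anomalies. We also exhibit Poincaré invariant candidate anomalies whose antifield dependence cannot be removed, and we prove a converse of the Green–Schwarz mechanism that allows for counterterms deforming the gauge symmetries.

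## 1. Introduction

The Green–Schwarz mechanism [1] rests on a two-form whose curvature obeys $dH=\lambda\,\mathrm{tr}F^2$. The simplest theory of this kind is the Chapline–Manton model [2]. Henneaux, Knaepen and Schomblond [3] computed its local BRST cohomology for a simple gauge group. They found that every counterterm (ghost number 0) and every candidate anomaly (ghost number 1) has a representative without antifields.

The systems met in supergravity contain several gauge factors and several forms $B^i$, of degrees $p_i$. Their Bianchi identities are nested, and their Lagrangian may contain a Chern–Simons term:
$$dH^i=P^i(F,H^1,\dots,H^{i-1}),\qquad \mathcal L=\mathcal L_{\rm inv}+\mathcal L_{\rm CS},\qquad d\mathcal L_{\rm CS}=\Omega(F,H).\tag{1.1}$$
Here $\Omega$ is a formal $(n+1)$-form and $n$ is the spacetime dimension. In this paper we solve the Wess–Zumino consistency condition for arbitrary $P^i$ and $\Omega$.

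The answer involves three algebras that can be read off from (1.1). The first, $\mathcal S$, is generated by the characteristic forms and the $H^i$. The second, $\mathcal D$, is obtained by adjoining the duals of the $H^i$; we write $\mathcal D_+$ for its ideal generated by the elements of $\mathcal S$ of positive degree. The third, $\Theta$, is the cohomology of the undifferentiated scalar ghosts. Our main result is a direct sum decomposition of $\mathrm H(s|d)$ at every ghost number (Theorems 5.1 and 6.1). At low ghost number we obtain the following.

- If $\Theta$ vanishes in degrees 1 and 2, the counterterms modulo the strictly invariant ones form the space $\mathrm H^{n+1}(\mathcal D_+)$, and the candidate anomalies form $\mathrm H^{n+2}(\mathcal D_+)$.
- In flat space, with explicit coordinate dependence allowed, the conclusion of [3] holds if and only if $\Theta^1=\Theta^2=0$ and $\mathrm H^j(\mathcal S)\to\mathrm H^j(\mathcal D_+)$ is onto for $j=n+1,n+2$. For two-forms with $\Omega=0$, this means that the matrix of Chern–Simons couplings is square and invertible.
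- For couplings of Green–Schwarz type, an anomaly that does not factorize cannot be cancelled by any local counterterm, even one involving antifields.

Several special cases are known. Theories of Yang–Mills type are treated in [4, 5], and with free abelian factors in [6]. Free $p$-forms and four particular Chapline–Manton models are treated in [7, 8, 9]. With gravity, [10] covers Einstein–Yang–Mills theory, and [11] covers two-forms without Chern–Simons couplings at ghost number 0. To our knowledge the general system (1.1) has not been treated, nor has the theory with Lorentz Chern–Simons couplings switched on.

We use the Weil algebra method of [12], the total differential $s+d$ as in [13], and the grouping of dual curvatures with antifields introduced in [7]. The algebra $\mathcal D$ is that of the doubled formalism of supergravity [14, 15]. The tensor construction of section 3 is the Eilenberg–Moore construction of rational homotopy theory [16].

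Section 2 extends the antifield redefinition of [3] to all models. Section 3 reduces the problem to invariant forms. Section 4 shows that $\mathcal D$ computes the invariant characteristic cohomology below degree $n-1$. The remaining classes have such high form degree that multiplication by a curvature annihilates them, and so they split off (section 5). Sections 6 and 7 deal with gravity and with examples.

## 2. BRST differential

### 2.1 The models

Until section 6, spacetime is Minkowski space of dimension $n\ge3$. Let $\mathfrak g$ be a semisimple Lie algebra, possibly zero. Let $\mathcal S_0=\mathbb R[f_l]$ be its algebra of invariant polynomials, graded by the form degree of $f_l(F)$. We write $\Lambda[\cdots]$ for a free graded commutative algebra. A model is specified by a differential algebra $\mathcal S\neq\mathbb R$,
$$\mathcal S=\mathcal S_0\otimes\Lambda[h^1,\dots,h^m],\qquad df_l=0,\qquad dh^i=P^i(f,h^1,\dots,h^{i-1}),\tag{2.1}$$
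with $\deg h^i=p_i+1$ and $1\le p_i\le n-2$, and by a closed element $\Omega\in\mathcal S^{n+1}$. Abelian vector fields are the forms with $p_i=1$.

Adjoin potentials one at a time:
$$\mathcal W=\mathcal S\otimes\Lambda[\theta_l,b^i],\qquad d\theta_l=f_l,\qquad db^i=h^i-\mu^i,\qquad d\mu^i=P^i .\tag{2.2}$$
Here $\mu^i$ is chosen in the subalgebra generated by $f,\theta$ and the $h^j,b^j$ with $j<i$. It exists because that subalgebra is free on $\theta,d\theta,b^j,db^j$, and so has no cohomology in positive degree. For the same reason $\Omega=d\mathcal L_{\rm CS}$ for some $\mathcal L_{\rm CS}\in\mathcal W^n$. Setting $f=h=0$ in $\mathcal W$ gives a differential algebra $\mathcal G=\Lambda[\theta,b]$, and we put $\Theta=\mathrm H(\mathcal G)$.

The doubled algebra is
$$\mathcal D=\mathcal S\otimes\Lambda[\bar h_i],\qquad \deg\bar h_i=n-p_i-1,\qquad d\bar h_i=(-)^{p_i}\big(\partial_iP^j\,\bar h_j+\partial_i\Omega\big),\tag{2.3}$$
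where $\partial_i$ is the left derivative with respect to $h^i$. For closed $X\in\mathcal S$, differentiating $P^j\partial_jX=0$ gives $d\partial_iX=(-)^{p_i}\partial_iP^j\,\partial_jX$. Applying this to the $P^k$ and to $\Omega$ gives $d^2\bar h_i=0$. We set $\mathcal D_+=\mathcal S^{>0}\mathcal D$.

Let $\mathcal U$ be the algebra freely generated by $\phi^\alpha=(A^a,B^i)$ and the $d\phi^\alpha$, with no bound on the degree. Put $p_a=1$ and $F=dA+\frac12[A,A]$. We map $\mathcal W$ to $\mathcal U$ by sending $f_l$ to $f_l(F)$, $\theta_l$ to the Chern–Simons form $\theta_l(A,F)$, $b^i$ to $B^i$, and $h^i$ to $H^i=dB^i+\mu^i$.

The matter fields $\psi$ are scalars and spin-$\frac12$ fields in any representation $t_a$ of $\mathfrak g$. They are neutral under the abelian vectors. The Lagrangian is $\mathcal L_{\rm inv}+\mathcal L_{\rm CS}$. The term $\mathcal L_{\rm inv}$ consists of the usual nondegenerate kinetic terms and of an invariant polynomial in the undifferentiated matter fields and curvatures, at most linear in the curvatures. Higher-derivative corrections are added in section 5.2.

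We denote by $\mathcal P$ the algebra of local forms that are polynomial in $x^\mu$ and in the fields, ghosts, antifields and their derivatives. Its subalgebra without antifields is $\mathcal P_0$. Except for Theorem 5.3(b), sections 2 to 5 apply equally to the Poincaré invariant subalgebras. The groups $\mathrm H^g(s|d)$ in $\mathcal P$ and $\mathrm H^g(\gamma|d)$ in $\mathcal P_0$ are taken in form degree $n$ and ghost number $g$. The word "degree" alone means form degree plus ghost number. Signs follow this degree and the parity of the spinors.

Add to each potential its ghosts of all generations, to get $\boldsymbol\phi^\alpha=(\mathbf A,\mathbf B^i)$ with $\mathbf A=A+C$. Define $\gamma$ by $\gamma\psi=-C^at_a\psi$ and
$$(\gamma+d)\mathbf A=F-\tfrac12[\mathbf A,\mathbf A],\qquad(\gamma+d)\mathbf B^i=H^i-\mu^i(\mathbf A,F,\mathbf B,H).\tag{2.4}$$
Apply $\gamma+d$ to the second equation. By induction on $i$ one finds $\gamma^2\mathbf B^i=\gamma H^i$. The left side has form degree at most $p_i$ and the right side has form degree $p_i+1$, so both vanish.

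Thus $\phi\mapsto\boldsymbol\phi$ defines a homomorphism $(\mathcal U,d)\to(\mathcal P_0,\gamma+d)$ which sends $F$ and $H^i$ to the ordinary curvature forms. It sends $\Omega$ to zero, so $\mathcal L_{\rm CS}$ is invariant up to a total derivative.

### 2.2 Covariant field equations

A dot denotes a general variation, viewed as an even derivation commuting with $d$ and with the BRST differential. We write $\partial_a=\partial/\partial F^a$.

**Lemma 2.1.** *There are variations $\Delta^a=\dot A^a$ and $\Delta^i=\dot B^i+\dot\phi^\beta\sigma^i_\beta$, where $\sigma^i_\beta\in\mathcal U$ and $\phi^\beta$ runs over the $A^a$ and the $B^j$ with $j<i$, such that $\iota=\Delta^\alpha\partial_\alpha$ satisfies*
$$\dot X=d\iota X+\iota dX\qquad(X\in\mathcal S).\tag{2.5}$$
*Moreover $\dot{\mathcal L}_{\rm CS}-\iota\Omega$ is exact.*

**Proof:** A closed expression $\dot\phi^\beta u_\beta+d\dot\phi^\beta v_\beta$ equals $d(\dot\phi^\beta v_\beta)$. Indeed, the difference is a closed expression $\dot\phi^\beta w_\beta$, and $w_\beta$ is the coefficient of $d\dot\phi^\beta$ in its differential.

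Both sides of (2.5) are derivations, so it suffices to treat generators. For $f_l$, (2.5) follows from $\dot F=D\dot A$. Suppose it holds for the generators preceding $h^i$. Then $d(\dot\mu^i-\iota P^i)=\iota dP^i=0$, so $\dot\mu^i-\iota P^i=d(\dot\phi^\beta\sigma^i_\beta)$. This gives $\dot H^i=d\Delta^i+\iota P^i$, which is (2.5) for $h^i$. The same argument applies to $\dot{\mathcal L}_{\rm CS}-\iota\Omega$. $\Box$

Let $\simeq$ denote equality up to a total derivative. Treating the $H^i$ as independent forms, write $\dot{\mathcal L}_{\rm inv}\simeq\dot H^iG_i+\dot A^aE_a+\dot\psi\,\mathcal E_\psi$. The coefficients are covariant, and $G_i$ is a multiple of $*H^i$ plus matter terms. Lemma 2.1 gives $\dot{\mathcal L}\simeq\Delta^\alpha\mathcal E_\alpha+\dot\psi\,\mathcal E_\psi$, with the covariant expressions
$$\mathcal E_i=-(-)^{p_i}dG_i+\partial_iP^j\,G_j+\partial_i\Omega,\qquad \mathcal E_a=E_a+\partial_aP^j\,G_j+\partial_a\Omega.\tag{2.6}$$

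### 2.3 Covariant antifields

Let $\boldsymbol\phi^*_\alpha$ be the sum of the antifields of the components of $\boldsymbol\phi^\alpha$, written as forms of degrees $n-p_\alpha,\dots,n$. Write $\psi^*$ as an $n$-form. Since $\gamma^2=0$ off-shell, the solution of the master equation is linear in the antifields. With a suitable sign convention for them, its differential $s$ is fixed by $s=\gamma$ on $\mathcal P_0$ and by
$$s\vartheta\simeq\dot{\mathcal L},\qquad\vartheta=[\dot{\boldsymbol\phi}{}^\alpha\boldsymbol\phi^*_\alpha]_n+\dot\psi\,\psi^*,\tag{2.7}$$
where $[\ ]_n$ is the $n$-form part. Indeed, after integration by parts (2.7) says that the $s$-variation of each antifield is the variational derivative of the master action. We put $\tilde s=s+d$.

Let $\boldsymbol\Delta^\alpha$ be $\Delta^\alpha$ evaluated on the $\boldsymbol\phi$. Its components are related to those of $\dot{\boldsymbol\phi}$ by a triangular matrix with unit diagonal. Hence
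$$[\dot{\boldsymbol\phi}{}^\alpha\boldsymbol\phi^*_\alpha]_n=[\boldsymbol\Delta^\alpha\hat{\boldsymbol\phi}{}^*_\alpha]_n$$
defines new antifields $\hat{\boldsymbol\phi}{}^*_\alpha=(\hat{\mathbf A}^*_a,\hat{\mathbf B}^*_i)$ by an invertible polynomial transformation. From now on the antighost number is assigned to these.

**Theorem 2.2.** *In the new variables $s=\delta+\gamma$. Here $\delta$ lowers the antighost number by one and involves only covariant quantities, while $\gamma$ acts on the antifields by a $\mathfrak g$-rotation with parameter $C$. The assignment*
$$\varphi(f_l)=f_l(F),\qquad\varphi(h^i)=H^i,\qquad\varphi(\bar h_i)=\mathbf G_i\equiv G_i+\hat{\mathbf B}^*_i\tag{2.8}$$
*is a homomorphism $(\mathcal D,d)\to(\mathcal P,\tilde s)$.*

**Proof:** We have $\tilde s\dot{\mathbf A}=\dot F-[\mathbf A,\dot{\mathbf A}]$ and, by (2.5), $\tilde s\boldsymbol\Delta^i=\dot H^i-\boldsymbol\Delta^\beta\partial_\beta P^i$. Insert these in (2.7), using $s[Y]_n\simeq[\tilde sY]_n$. The products $\dot F\hat{\mathbf A}^*$ and $\dot H^i\hat{\mathbf B}^*_i$ vanish, since their form degree exceeds $n$. No derivative of a variation remains, so we may compare coefficients:
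$$\tilde s\hat{\mathbf B}^*_i=(-)^{p_i}\big(\mathcal E_i+\partial_iP^j\,\hat{\mathbf B}^*_j\big),\tag{2.9}$$
$$\tilde s\hat{\mathbf A}^*_a+[\mathbf A,\hat{\mathbf A}^*]_a=-\mathcal E_a-\partial_aP^j\,\hat{\mathbf B}^*_j-(t_a\psi)\psi^*.\tag{2.10}$$
Likewise $s\psi^*$ is $\pm\mathcal E_\psi$ plus a rotation. The ghosts enter only through the rotations, which proves the first statement. By (2.6) and (2.9), $\mathbf G_i$ obeys the relation (2.3). $\Box$

## 3. Cohomology of $\gamma$ and reduction to invariant forms

Call a chain map *$q$-connected* if its mapping cone has no cohomology in degrees $\le q$. Equivalently, it is bijective on $\mathrm H^j$ for $j\le q$ and injective on $\mathrm H^{q+1}$. A *quasi-isomorphism* is a map that is $q$-connected for all $q$.

A filtered map is $q$-connected whenever its associated graded map is: one removes the leading term of a cocycle of the cone and repeats. This requires that in each degree the process terminate, or that the filtration be complete. All filtrations below have one of these properties.

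Let $\chi$ denote the curvatures, the matter fields, the new antifields and their independent covariant derivatives. Let $\mathcal I$ be the algebra of $\mathfrak g$-invariant polynomials in $x,dx,\chi$, with differential $\tilde s=\delta+d$. Its cohomology is the invariant characteristic cohomology. Let $\mathcal I_0$ be its part without antifields. Note that $\varphi(\mathcal D)\subset\mathcal I$ and that
$$\mathcal I^j=0\quad(j>n),\qquad\mathcal I^n=\mathcal I_0^n.\tag{3.1}$$

For a differential $\mathcal S$-module $X$, put
$$X^\sharp=X\otimes_{\mathcal S}\mathcal W,\qquad X^\flat=X^\sharp/X.$$
Concretely, $X^\sharp=X\otimes\Lambda[\theta,b]$ with the differential (2.2). Substituting $\theta_l(\mathbf A,F)$ and $\mathbf B^i$ for $\theta_l$ and $b^i$ gives a chain map $\mathcal I^\sharp\to(\mathcal P,\tilde s)$.

**Theorem 3.1.** *For $g>-n$ there are isomorphisms $\mathrm H^g(s|d)\cong\mathrm H^{n+g}(\mathcal I^\sharp)$ and $\mathrm H^g(\gamma|d)\cong\mathrm H^{n+g}(\mathcal I_0^\sharp)$, compatible with the natural maps between them.*

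**Proof:** By the algebraic Poincaré lemma, taking the $n$-form part identifies $\mathrm H^{n+g}(\tilde s,\mathcal P/\mathbb R)$ with $\mathrm H^g(s|d)$ [5, 13]. The constants play no role for $g>-n$. It therefore suffices to show that $\mathcal I^\sharp\to\mathcal P$ is a quasi-isomorphism.

Filter by the form degree, and then by the antighost number. What remains is the map $\mathcal I\otimes\mathcal G\to(\mathcal P,\gamma)$, with zero differential on $\mathcal I$. It sends $\theta_l$ to $\theta_l(C,0)$ and $b^i$ to the last ghost $c^i$ of $B^i$.

For uncoupled fields, $\mathcal P$ is freely generated by $x,dx,\chi,C^a,c^i$ and contractible pairs $(u,\gamma u)$, where the $u$ are symmetrized derivatives of potentials and ghosts [5, 8]. The couplings change the generators $\gamma u$ and $\chi$ of the $i$-th form only by functions of the preceding fields. Hence the same list freely generates $\mathcal P$ in the coupled theory, and the pairs may be dropped.

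Since $\mathfrak g$ is semisimple, the $\gamma$-cohomology of the polynomials in $x,dx,\chi,C$ is $\mathcal I\otimes\Lambda[\theta_l(C,0)]$ [17]. Finally, the zero-form part of (2.4) shows that $\gamma c^i$ is the image of the differential of $b^i$ in $\mathcal G$. Adjoining the $c^i$ one at a time, and filtering by their powers, preserves the quasi-isomorphism. The proof without antifields is the same. $\Box$

Let $\kappa$ be the smallest positive degree in which $\Theta\neq0$, with $\kappa=\infty$ if there is none.

**Lemma 3.2.** *The operations $\sharp$ and $\flat$ preserve quasi-isomorphisms of $\mathcal S$-modules. If $X\to Y$ is $q$-connected, then $X^\flat\to Y^\flat$ is $(q+\kappa)$-connected.*

**Proof:** Both operations commute with taking the cone $Q$. If $Q$ is acyclic, adjoin the $\theta_l$ and $b^i$ one at a time and filter by their powers. This shows that $Q^\sharp$, and hence $Q^\flat$, is acyclic.

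Suppose now that $\mathrm H^j(Q)=0$ for $j\le q$. Let $Q'$ be the sum of $Q^{>q+1}$ and of a complement to the coboundaries in $Q^{q+1}$. It is a submodule quasi-isomorphic to $Q$. Filter $Q'^\flat$ by the degree in $Q'$. The graded cohomology is $Q'\otimes\Theta^{>0}$, which vanishes below degree $q+1+\kappa$. $\Box$

## 4. Invariant characteristic cohomology

### 4.1 Free fields

For free $p$-forms, the invariant characteristic cohomology below degree $n-1$ was found in [7]. We need a version with arbitrary coefficients that also controls degree $n-1$.

Let $E$ be a non-negatively graded module over the ring $\mathbb R[\partial_\mu]$. Put $\mathcal C(E)=\Lambda[dx]\otimes E$, with differential $dx^\mu\partial_\mu$. Tensor products are taken over $\mathbb R$, and $\partial_\mu$ acts on them by the Leibniz rule.

Let $M_q$ be the free module generated by the components of a $q$-form $K$. Let $W_q$ be its quotient by $dK=0$, and $V_q$ its quotient by $dK=0=d{*K}$. Let $\mathsf k$ and $\bar{\mathsf k}$ be closed symbols of degrees $q$ and $n-q$.

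**Lemma 4.1.**

*(i) If $M$ is free, $\mathcal C(M\otimes E)$ has no cohomology below degree $n$.*

*(ii) For $0\le q\le n$, the map $\mathsf k\,\mathcal C(E)\to\mathcal C(W_q\otimes E)$ given by $\mathsf k\mapsto K$ is $(n-1)$-connected.*

*(iii) For $0<q<n$, the map $\mathsf k\,\mathcal C(E)\oplus\bar{\mathsf k}\,\mathcal C(E)\to\mathcal C(V_q\otimes E)$ given by $\mathsf k\mapsto K$, $\bar{\mathsf k}\mapsto *K$ is $(n-2)$-connected.*

**Proof:** (i) Filter by the number of derivatives in $M$. The graded complex is a sum of Koszul complexes of the $\partial_\mu$, which are exact below form degree $n$.

(ii) Call the cone $Q_q$. Since $W_0=\mathbb R$, $Q_0$ is acyclic. Exactness of the Koszul complex gives an exact sequence $0\to W_{q+1}\to M_q\to W_q\to0$, in which the generating $(q+1)$-form goes to $dK$.

Take symbols $\mathsf t,d\mathsf t$ of degrees $q,q+1$. Map the acyclic complex $\langle\mathsf t,d\mathsf t\rangle\otimes\mathcal C(E)$ to $\mathcal C(M_q\otimes E)$ by $\mathsf t\mapsto K$. By (i), the cone $Q$ of this map has no cohomology below degree $n$. It fits into an exact sequence $0\to Q_{q+1}\to Q\to Q_q\to0$. The claim follows by induction on $q$.

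(iii) Imposing $*K=K'$ on a closed $q$-form $K$ and a closed $(n-q)$-form $K'$ gives an exact sequence
$$0\to M_{n-q}\to W_q\oplus W_{n-q}\to V_q\to0.$$
Injectivity on the left can be checked at a generic momentum $p$, because $M_{n-q}$ has no torsion. There it states that every $(n-q)$-form can be written $*(p\wedge\alpha)-p\wedge\beta$, which is true when $p^2\neq0$. The cone in (iii) is therefore the quotient of $Q_q\oplus Q_{n-q}$ by $\mathcal C(M_{n-q}\otimes E)$. Now use (i) and (ii). $\Box$

The on-shell module $V_\psi$ of a free scalar or spinor, massive or not, is the cokernel of an injective map of free modules. By (i), $\mathcal C(V_\psi\otimes E)$ has no cohomology below degree $n-1$.

Let $V$ be the sum of the on-shell modules of all the curvatures and matter fields. Let $U$ be the span of the symbols of the $F^a,*F^a,H^i,*H^i$, with $\partial_\mu$ acting as zero. We have shown that $\mathcal C(U\otimes E)\to\mathcal C(V\otimes E)$ is $(n-2)$-connected for every $E$.

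Replacing one factor at a time, $\mathcal C(U^{\otimes k})\to\mathcal C(V^{\otimes k})$ is $(n-2)$-connected. This map commutes with permutations of the factors. Passing to the graded symmetric parts,
$$\mathcal C(\mathrm{Sym}\,U)\to\mathcal C(\mathrm{Sym}\,V)\quad\text{is $(n-2)$-connected.}\tag{4.1}$$
Off-shell one uses the $W_q$ and free matter modules, and omits the dual symbols. The corresponding map is $(n-1)$-connected by (i) and (ii).

### 4.2 Coupled fields

Write $\mathcal S_{\le n}=\mathcal S/\mathcal S^{>n}$ and $\mathcal D_{\le n}=\mathcal D/\mathcal D^{>n}$. By (3.1), $\varphi$ is defined on these quotients.

**Theorem 4.2.** *The map $\varphi:\mathcal D\to\mathcal I$ is $(n-2)$-connected. The maps $\mathcal S\to\mathcal I_0$ and $\mathcal S_{\le n}\to\mathcal I_0$ are $(n-1)$-connected.*

**Proof:** Assign weights as follows:

- weight 1 to the components of $F$, $H^i$ and $\hat{\boldsymbol\phi}{}^*_\alpha$;
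- weight $n$ to the antifields of the scalars;
- weight 0 to $x$, $dx$, the matter fields and the antifields of the spinors.

Each covariant derivative adds $n$ to the weight.

The $P^i$ and $\Omega$ have polynomial degree less than $n$ in the curvatures. Hence the nonlinear terms in the Bianchi identities and in the commutators of covariant derivatives have lower weight than the linear terms. Equations (2.6), (2.9) and (2.10) show in the same way that $\tilde s$ raises the weight by at most $n$. The terms raising it by exactly $n$ are those of the free massless theory, with $x$ treated as a constant. For example, $D{*F}$ has weight $n+1$, while the current of a scalar has weight $n$.

Filter $\mathcal I$ by the weight minus $n$ times the degree. This filtration is bounded below in each degree. The Koszul–Tate differential of the free theory is a resolution [5, 7], so the graded complex is quasi-isomorphic to $\mathbb R[x]\otimes\mathcal C(\mathrm{Sym}\,V)^{\mathfrak g}$.

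Extend $\varphi$ to $\mathbb R[x]\otimes\Lambda[dx]\otimes\mathcal D$, with the de Rham differential on the first two factors. Filter this complex in the same way, giving $\bar h_i$ weight 1. Its graded differential is zero.

Up to normalization, the graded map is the inclusion $\mathcal D\subset(\mathrm{Sym}\,U)^{\mathfrak g}$ followed by the $\mathfrak g$-invariant part of (4.1). The inclusion is an equality in degrees $\le n-2$, because the $*F^a$ already have degree $n-2$ and no linear combination of them is invariant. Thus the extended map is $(n-2)$-connected. The Poincaré lemma removes the factor $\mathbb R[x]\otimes\Lambda[dx]$.

In the Poincaré invariant case one omits $\mathbb R[x]$ and takes Lorentz invariants. The only invariant constant forms are $1$ and $d^nx$, and the inclusion $\mathcal D\subset\mathcal D\oplus d^nx\,\mathcal D$ is $(n-1)$-connected.

The statements on $\mathcal I_0$ follow in the same way from the off-shell version of (4.1). Truncating $\mathcal S$ does not change the graded cohomology in degrees $\le n$, since the graded differential is zero. $\Box$

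## 5. Antifield dependence

### 5.1 The general solution

The dynamics enters only through three spaces.

- $J\subset\mathcal I^{n-1}$ is a space of cocycles representing a complement to the image of $\mathrm H^{n-1}(\mathcal D)$ in $\mathrm H^{n-1}(\mathcal I)$. These are the remaining invariant conserved currents.
- $L\subset\mathcal I^n$ represents a complement to the image of $\mathcal D^n$ in $\mathrm H^n(\mathcal I)$. These are the remaining invariant Lagrangians.
- $N$ is a complement to $d\mathcal D^{n-1}$ in the finite-dimensional space of those $\nu\in\mathcal D^n$ for which $\varphi(\nu)$ is exact in $\mathcal I$.

Define $L_0$ like $L$, with $\mathcal S$ and $\mathcal I_0$ in place of $\mathcal D$ and $\mathcal I$. The algebra $\bar{\mathcal D}=\mathcal D_{\le n}/N$ is finite-dimensional.

**Theorem 5.1.** *For $g>-n$,*
$$\mathrm H^g(s|d)\cong\mathrm H^{n+g}(\bar{\mathcal D}^\sharp)\ \oplus\ (J\otimes\Theta^{g+1})\ \oplus\ (L\otimes\Theta^g),\tag{5.1}$$
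$$\mathrm H^g(\gamma|d)\cong\mathrm H^{n+g}(\mathcal S_{\le n}^\sharp)\ \oplus\ (L_0\otimes\Theta^g).\tag{5.2}$$
*Both groups vanish for $g\le-n$. A class with a nonzero component in $J\otimes\Theta^{g+1}$ has no antifield independent representative.*

**Proof:** For each $\nu$ in a basis of $N$, adjoin to $\mathcal D_{\le n}$ an element $y_\nu$ of degree $n-1$, with $dy_\nu=\nu$ and $\mathcal S^{>0}y_\nu=0$. Call the resulting module $\mathcal D'$. The projection $\mathcal D'\to\bar{\mathcal D}$ is a quasi-isomorphism. Extend $\varphi$ to $\mathcal D'$ by sending $y_\nu$ to a primitive of $\varphi(\nu)$ in $\mathcal I$.

Every element of $\mathcal S^{>0}$ has degree at least 2. By (3.1), $\mathcal S^{>0}$ therefore annihilates $\mathcal I^{n-1}$ and $\mathcal I^n$. Consequently
$$\mathcal D'\oplus J\oplus L\to\mathcal I\tag{5.3}$$
is a map of differential $\mathcal S$-modules, where $J$ and $L$ have zero differential and are annihilated by $\mathcal S^{>0}$.

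We have $\mathrm H^j(\mathcal D')=\mathrm H^j(\mathcal D)$ for $j<n$. The group $\mathrm H^n(\mathcal D')=\mathcal D^n/(d\mathcal D^{n-1}+N)$ injects into $\mathrm H^n(\mathcal I)$. By Theorem 4.2 and the definitions of $J$ and $L$, (5.3) is a quasi-isomorphism.

Apply Lemma 3.2 and Theorem 3.1. Since $J^\sharp=J\otimes\mathcal G$ and $L^\sharp=L\otimes\mathcal G$ as complexes, we obtain (5.1). In degrees $\le0$ the only cohomology is the constants, which gives the vanishing for $g\le-n$. The same argument proves (5.2), because the analogues of $J$ and $N$ vanish by Theorem 4.2.

The first summand of (5.2) maps into the first summand of (5.1). The second maps into the first and third, since $L_0\subset\varphi(\mathcal D^n)+L+\tilde s\mathcal I^{n-1}$. This proves the last statement. $\Box$

Representatives are obtained by applying (5.3), substituting $\theta_l(\mathbf A,F)$ and $\mathbf B^i$, and taking the $n$-form part.

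### 5.2 Counterterms and anomalies

At low ghost number the dynamical data drop out. Put $\hat{\mathrm H}^g=\mathrm H^g$ for $g\ge1$. Let $\hat{\mathrm H}^0$ be the quotient of $\mathrm H^0$ by the classes of strictly invariant $n$-forms.

**Theorem 5.2.** *For $g\ge0$ there is a natural map*
$$\tau:\mathrm H^{n+g+1}(\mathcal D_+)\to\hat{\mathrm H}^g(s|d).$$
*It is bijective for $g\le\kappa-2$ and injective for $g=\kappa-1$. For $g\le\kappa-1$ one has $\hat{\mathrm H}^g(\gamma|d)\cong\mathrm H^{n+g+1}(\mathcal S)$, and the classes with an antifield independent representative are exactly the $\tau[Z]$ with $Z\in\mathcal S$ closed.*

**Proof:** By (3.1), the exact sequence $0\to\mathcal I\to\mathcal I^\sharp\to\mathcal I^\flat\to0$ gives $\hat{\mathrm H}^g(s|d)\cong\mathrm H^{n+g}(\mathcal I^\flat)$ for $g\ge0$.

Let $\mathcal N=\mathcal D\otimes_{\mathcal S}\mathcal W^{>0}$ be the ideal of $\mathcal D^\sharp$ generated by $f,h,\theta,b$. It is obtained from the acyclic complex $\mathcal W^{>0}$ by adjoining $\bar h_m,\dots,\bar h_1$ in this order. Filtering by their powers shows that $\mathcal N$ is acyclic. Since $\mathcal D^\flat=\mathcal N/\mathcal D_+$, we get $\mathrm H^{n+g}(\mathcal D^\flat)\cong\mathrm H^{n+g+1}(\mathcal D_+)$.

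Let $\tau$ be the map induced by $\mathcal D^\flat\to\mathcal I^\flat$. By Theorem 4.2 and Lemma 3.2, this chain map is $(n-2+\kappa)$-connected, and $\mathcal S^\flat\to\mathcal I_0^\flat$ is $(n-1+\kappa)$-connected. The two maps form a commutative square with the inclusions, and all the statements follow. $\Box$

Explicitly, one solves $dY=Z$ with $Y\in\mathcal N$, substitutes $\mathbf A$, $\mathbf B^i$, $\mathbf G_i$, and takes the $n$-form part. For $Z\in\mathcal S_0^{n+2}$ this is the usual descent from an anomaly polynomial.

Theorem 5.2 survives arbitrary higher-derivative corrections. Add to $\mathcal L_{\rm inv}$ a formal series $z\mathcal L_1+z^2\mathcal L_2+\cdots$ of invariant polynomials. Section 2 is unchanged. The maps $\mathcal I^\sharp[[z]]\to\mathcal P[[z]]$ and $\mathcal D^\flat[[z]]\to\mathcal I^\flat[[z]]$ reduce at $z=0$ to those above, so they have the same connectivity. The theorem then holds with $\mathrm H(\mathcal D_+)[[z]]$ and $\mathrm H(\mathcal S)[[z]]$.

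**Theorem 5.3.** *Let $g=0$ or $1$.*

*(a) Suppose $\Theta^1=\Theta^2=0$. Every class of $\mathrm H^g(s|d)$ has an antifield independent representative if and only if $\mathrm H^{n+g+1}(\mathcal S)\to\mathrm H^{n+g+1}(\mathcal D_+)$ is onto.*

*(b) Suppose explicit $x$-dependence is allowed and $\Theta^{g+1}\neq0$. Then some class of $\mathrm H^g(s|d)$ has no antifield independent representative.*

**Proof:** Part (a) is Theorem 5.2 with $\kappa\ge3$.

For (b) it suffices, by Theorem 5.1, to show that $J\ne0$. By complete reducibility, the primitives $\varphi(y_\nu)$ may be chosen Lorentz invariant. If $J$ were zero, (5.1) would then make every class of $\mathrm H^{-1}(s|d)$ Lorentz invariant.

However, the generators of the translations are cocycles of ghost number $-1$ which form a Lorentz vector. They are non-trivial. Indeed, a trivial cocycle generates, through the antibracket, a transformation that leaves all gauge invariant local functions unchanged on-shell, and translations do not. $\Box$

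If no $P^i$ has a term linear in the $h$'s, the condition $\Theta^1=\Theta^2=0$ has a simple meaning. There must be no abelian vector field, and every linear combination of the two-forms must have a Chern–Simons coupling.

## 6. Coupling to gravity

Let $n\ge4$. Add a vielbein $e$ and an independent Lorentz connection, with torsion $T$ and curvature $R$. Replace $\mathfrak g$ by $\hat{\mathfrak g}=\mathfrak g\oplus\mathfrak{so}(1,n-1)$ in (2.1), so that the $P^i$ and $\Omega$ may involve $R$.

For $\mathcal L_{\rm inv}$ we take the Einstein–Cartan Lagrangian without cosmological term, the covariant kinetic and mass terms, and any invariant series at least cubic in the covariant tensors. Dilaton couplings are of this last kind. We assume that the $\mu^i$ are at least quadratic in the fields and that $\mathcal L_{\rm CS}$ is at least cubic.

The algebra $\mathcal P$ now consists of formal power series in $e-dx$ and in the other fields, ghosts and antifields. Each order is polynomial in their derivatives and in $x$. The topological classes of the vielbein manifold found in [10] are therefore absent.

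Let $\mathcal I_0$ be the algebra of $\hat{\mathfrak g}$-invariant forms built from $e$ and the covariant tensors. Let $\mathcal I$ now be its quotient by the field equations. Equation (2.6) is derived as before, so $\bar h_i\mapsto G_i$ defines a homomorphism $\varphi:\mathcal D\to\mathcal I$.

**Theorem 6.1.** *Theorems 3.1, 4.2, 5.1, 5.2 and 5.3(a) hold in this setting.*

**Proof:** We still have $\mathcal I^{>n}=0$, and $\mathcal I^n$ is represented by $\mathcal I_0^n$. The proofs in section 5 therefore apply once Theorems 3.1 and 4.2 are established.

*Theorem 3.1.* Let $\gamma'$ be the differential of section 2.1 for $\hat{\mathfrak g}$, and let $\xi$ be the diffeomorphism ghost. Then $\gamma$ is $\gamma'$ plus the Lie derivative along $\xi$, with $\gamma\xi=\xi\cdot\partial\xi$. It is nilpotent off-shell. Denote by $\Xi$ the substitution $dx\to dx+\xi$. On covariantly constructed forms, $(\gamma+d)\Xi=\Xi(\gamma'+d)$. Hence $\Xi$ gives chain maps $\mathcal I_0^\sharp\to\mathcal P_0$ and $\mathcal I^\sharp\to\bar{\mathcal P}$, where $\bar{\mathcal P}$ is $\mathcal P_0$ modulo the field equations.

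Filter by the number of fields; this filtration is complete. The leading part of the Koszul–Tate differential is that of the linearized theory, which is a resolution. So the full Koszul–Tate differential is a resolution too, and the graded algebra of $\bar{\mathcal P}$ is the linearized on-shell algebra. The projection $\mathcal P\to\bar{\mathcal P}$ is a quasi-isomorphism for $\tilde s$, because its linearization is one.

Now use generators as in [10, 11]:

- the pair $(x,dx)$;
- the pairs $(u,(\gamma+d)u)$, where the $u$ now include the symmetrized derivatives of $e-dx$ and of the Lorentz connection;
- the covariant tensors;
- $\Xi e$, $\Xi\mathbf A$ and $\Xi\mathbf B^i$.

This change of generators is invertible, since it is so at the linear level and modulo $dx$. The field equations involve only the tensors. Drop the pairs and filter by the degree in $\Xi e$. The graded differential is that of the Lie algebra cohomology of $\hat{\mathfrak g}$, together with the differential of the $b^i$ in $\mathcal G$. We conclude as in section 3.

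*Theorem 4.2.* Filter $\mathcal I$ and $\mathcal D$ by the number of tensors. The graded differential of $\mathcal D$ is zero. The graded complex of $\mathcal I$ is $\mathcal C(\mathrm{Sym}\,V)^{\hat{\mathfrak g}}$, where $V$ now includes the graviton module $V_{\rm gr}$.

Let $\mathfrak p$ be the Poincaré algebra, with $\partial_\mu$ acting on $\mathfrak p$ and $\mathfrak p^*$ as the translation generators. The linearized $(T,R)$ is a $\mathfrak p$-valued two-form obeying $dT=R\,dx$ and $dR=0$. Its off-shell module is thus $W_2\otimes\mathfrak p^*$. The linearized field equations form a $\mathfrak p^*$-valued $(n-1)$-form, and their Noether identities say that it is covariantly closed. These identities are complete, so there is an exact sequence
$$0\to W_{n-1}\otimes\mathfrak p\to W_2\otimes\mathfrak p^*\to V_{\rm gr}\to0.$$

Add to $U$ a copy of $\mathfrak p^*$ in degree 2, spanned by the symbols of $T$ and $R$. Apply Lemma 4.1(ii) to the first two terms of the sequence. It shows that the cone of $\mathcal C(U\otimes E)\to\mathcal C(V\otimes E)$ has no cohomology below degree $n-2$, and that its cohomology in degree $n-2$ is $\mathrm H^0\mathcal C(\mathfrak p\otimes E)$.

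In the derivation of (4.1), $E$ is a product of factors $U$ and $V$. There are three cases.

- If $E$ contains a factor $U$, then $\mathrm H^0\mathcal C(\mathfrak p\otimes E)=0$, because $U$ has positive degree.
- If $E$ contains a factor $V$, the statement just proved lets us replace it by $U$ without changing $\mathrm H^0$. So the group again vanishes.
- If $E=\mathbb R$, the group is contained in $\mathfrak p$, which has no Lorentz invariants.

Thus (4.1) holds on $\hat{\mathfrak g}$-invariants. Its off-shell version follows directly from Lemma 4.1(ii).

It remains to show that the inclusion of the invariant polynomials of $R$ in the Lorentz invariants of $\Lambda[dx,T,R]$ is $(n-1)$-connected. It is injective in cohomology, since setting $dx=T=0$ is a left inverse. For surjectivity, note that each Lorentz index carries degree at least one. Invariants containing the $\epsilon$ tensor therefore have degree at least $n$. By the fundamental theorems of invariant theory [18], the others are freely generated in degrees $\le n$ by the $\mathrm{tr}R^{2j}$ and by
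$$TR^{2j}dx,\quad dx\,R^{2j+1}dx;\qquad TR^{2j}T,\quad TR^{2j+1}dx\qquad(j\ge0).$$
In each pair, the second element is a nonzero multiple of the differential of the first. Only the traces survive below degree $n$. The $*F^a$ are treated as in section 4.2. $\Box$

## 7. Examples

### 7.1 Converse of the Green–Schwarz mechanism

Take forms of any degrees $p_i\ge2$, with $P^i\in\mathcal S_0$ and $\Omega=h^iX_i$. Here $X_i\in\mathcal S_0$, and $P^iX_i=0$ so that $\Omega$ is closed. Gravity may be present.

**Theorem 7.1.** *The anomaly with polynomial $Z\in\mathcal S_0^{n+2}$ is trivial in $\mathrm H^1(s|d)$ if and only if $Z$ lies in the ideal $(P^i,X_i)$ of $\mathcal S_0$. It is trivial in $\mathrm H^1(\gamma|d)$ if and only if $Z$ lies in the ideal $(P^i)$.*

**Proof:** Since $\kappa\ge2$, Theorem 5.2 shows that the anomaly is trivial exactly when $Z$ is exact in $\mathcal D_+$. Here $d\bar h_i=(-)^{p_i}X_i$.

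If $Z=P^iZ_i+Z'^iX_i$, then $Z=d\big(h^iZ_i+\sum_i(-)^{p_i}Z'^i\bar h_i\big)$. This primitive lies in $\mathcal D_+$, because $Z'^i$ has degree $p_i+2>0$. Conversely, setting $h=\bar h=0$ maps every exact element into $(P^i,X_i)$. The second statement follows in the same way from $\mathcal S$. $\Box$

The sufficiency of factorization is the mechanism of [1]; see [19] for a topological formulation. The theorem shows that deforming the gauge transformations offers no further way to cancel the anomaly.

### 7.2 Several two-forms

Take $m\ge1$ two-forms in dimension $n\ge4$, with $\Omega=0$. Let $r$ be the number of independent quadratic invariants. For a compact group in flat space, $r$ is the number of simple factors. The $P^i$ are combinations of these invariants, given by an $m\times r$ matrix of rank $k$.

We have $\Theta^1=0$ and $\dim\Theta^2=m-k$. In $\mathcal S$, $k$ of the $h$'s form contractible pairs with quadratic invariants. The dimensions of $\mathrm H^j(\mathcal S)$ for $j=1,\dots,5$ are therefore $0,\,0,\,m-k,\,r-k,\,0$. The $\bar h_i$ are closed and have degree $n-3$, so
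$$\mathrm H(\mathcal D_+)=\mathrm H^{>0}(\mathcal S)\otimes\Lambda[\bar h_i].$$

Let $a_g$ be the dimension of $\mathrm H^g(s|d)$ modulo the antifield independent classes. By Theorem 5.2, it is found by counting the terms of degree $n+g+1$ that contain some $\bar h_i$:
$$a_0=m(r-k)+\delta_{n,4}\binom m2(m-k),\tag{7.1}$$
$$a_1=\delta_{n,4}\binom m2(r-m)\qquad\text{if }k=m.\tag{7.2}$$
The first term of $a_0$ counts new Chern–Simons couplings, and the second counts Freedman–Townsend vertices [20]. For gravity with $k=0$, (7.1) agrees with [11].

Consider flat space with $x$-dependence allowed. If $k<m$, Theorem 5.3(b) gives $a_1\neq0$. Hence *the antifields can be removed at both ghost numbers if and only if $k=m=r$.* The case $k=m=r=1$ is the theorem of [3], where it is also remarked that one two-form per simple factor suffices.

For $n=4$, $k=m=2$ and $r=3$, (7.2) gives one antifield dependent anomaly. Let $f$ be a quadratic invariant outside the span of $P^1$ and $P^2$, and let $\theta$ be its Chern–Simons form. The anomaly is
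$$\tau[\bar h_1\bar h_2f]=\big[\mathbf G_1\mathbf G_2\,\theta(\mathbf A,F)\big]_4 .\tag{7.3}$$
It is Poincaré invariant and involves no conserved current. Its antifield dependence cannot be removed, although the group is semisimple and both two-forms are coupled.

### 7.3 Ten and eleven dimensions

Take $n=10$ with gravity, one two-form, $\Omega=0$ and $P=\mathrm{tr}R^2-\mathrm{tr}F^2$. Then $r=2$ for $SO(32)$ and $r=3$ for $E_8\times E_8$. By (7.2), all anomalies are antifield independent, and they form the space $\mathcal S_0^{12}/P\,\mathcal S_0^8$. By (7.1), there are respectively one and two antifield dependent counterterms. The result of [3] on anomalies thus survives the coupling to gravity, while its result on counterterms does not.

Finally take the three-form of eleven-dimensional supergravity in flat space, with $\mathcal S=\mathbb R[h]$ and $\Omega=h^3/3$. Then $\kappa=3$ and $d\bar h=-h^2$, so $\mathrm H(\mathcal D_+)$ is spanned by $h$ and $h^2$. It vanishes in degrees 12 and 13. There is no candidate anomaly, and every counterterm is equivalent to a strictly invariant one.

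## 8. Conclusions

The local BRST cohomology of the systems (1.1) is governed by the algebra $\mathcal D$ of the Bianchi identities and their duals. When $\Theta^1=\Theta^2=0$, finding the anomalies and the non-invariant counterterms is a finite problem of linear algebra. Its answer is independent of the matter content and of invariant corrections to the Lagrangian.

At other ghost numbers, (5.1) also involves the spaces $J$, $L$ and $N$. These depend on the particular Lagrangian, and we have not computed them. Our hypotheses exclude self-dual forms, matter charged under the abelian vectors, and local supersymmetry. Gravity has been treated in formal power series around flat space.

## References

[1] M. B. Green and J. H. Schwarz, Phys. Lett. B149 (1984) 117.

[2] G. F. Chapline and N. S. Manton, Phys. Lett. B120 (1983) 105.

[3] M. Henneaux, B. Knaepen and C. Schomblond, *BRST cohomology of the Chapline-Manton model*, hep-th/9702042.

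[4] G. Barnich, F. Brandt and M. Henneaux, Commun. Math. Phys. 174 (1995) 57 and 93.

[5] G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. 338 (2000) 439, hep-th/0002245.

[6] G. Barnich and N. Boulanger, *A note on local BRST cohomology of Yang-Mills type theories with free abelian factors*, arXiv:1802.03619.

[7] M. Henneaux, B. Knaepen and C. Schomblond, Commun. Math. Phys. 186 (1997) 137, hep-th/9606181.

[8] M. Henneaux and B. Knaepen, *The Wess-Zumino consistency condition for p-form gauge theories*, hep-th/9812140.

[9] B. Knaepen, *Local BRST cohomology for p-form gauge theories*, thesis, hep-th/9912021.

[10] G. Barnich, F. Brandt and M. Henneaux, Nucl. Phys. B455 (1995) 357, hep-th/9505173.

[11] X. Bekaert, B. Knaepen and C. Schomblond, *Couplings of gravity to antisymmetric gauge fields*, hep-th/0003170.

[12] M. Dubois-Violette, M. Talon and C. M. Viallet, Commun. Math. Phys. 102 (1985) 105.

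[13] F. Brandt, *Local BRST cohomology and covariance*, hep-th/9604025.

[14] E. Cremmer, B. Julia, H. Lü and C. N. Pope, Nucl. Phys. B535 (1998) 242.

[15] H. Sati and U. Schreiber, *Higher gauge theory via differential nonabelian cohomology*, arXiv:2606.12534.

[16] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Springer (2001).

[17] W. Greub, S. Halperin and R. Vanstone, *Connections, Curvature, and Cohomology*, vol. III, Academic Press (1976).

[18] H. Weyl, *The Classical Groups*, Princeton University Press (1946).

[19] S. Saito and Y. Tachikawa, *Cancelling mod-2 anomalies by Green-Schwarz mechanism with $B_{\mu\nu}$*, arXiv:2411.09223.

[20] D. Z. Freedman and P. K. Townsend, Nucl. Phys. B177 (1981) 282.
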